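\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\f}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\int_0^t\!\!\int_\Omega}
\newcommand{\tet}{\tilde\theta}
\newcommand{\tz}{\tilde z}
\newcommand{\tA}{\tilde{\f A}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Short proofs of existence and weak-strong uniqueness\\ for a model in induction hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}

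\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two theorems of H\"omberg and Lasarzik on a model for the induction hardening of steel: global existence of weak entropy solutions and their weak-strong uniqueness. Existence follows from one time discretization, which keeps the temperature away from zero and needs no regularization of the equations. For uniqueness, the electromagnetic field is estimated separately, so that the relative energy contains no magnetic term. This also removes the convexity and decay conditions of the original theorem.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

In \textit{induction hardening}, an alternating current in a coil drives eddy currents through a steel part. Their Joule heat turns a surface layer into \textit{austenite}, which becomes hard \textit{martensite} on quenching. A model of the heating stage thus couples the eddy current equations, a rate law for the phase, and a heat equation whose source is merely integrable.

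Existence and stability for one such model are proved in~\cite{HPR}. H\"omberg and Lasarzik~\cite{HL} admit temperature dependent conductivities and a nonsmooth free energy. As in~\cite{FN,FPR}, they express the heat equation through an entropy inequality and an energy inequality, and they prove existence and weak-strong uniqueness of the resulting \textit{weak entropy solutions}. Their existence proof combines a Galerkin scheme with two regularizations, solves the approximate problem by a comparison principle, parabolic H\"older estimates and Schauder's theorem, and then takes three successive limits. Their uniqueness proof uses the relative energy of the whole system, whose positivity rests on convexity assumptions. We know of no other proof of these theorems.

The proofs below use only textbook tools. They rest on three observations.
\begin{enumerate}
\item If the phase equation is solved exactly over each time step, with the temperature frozen at its new value, then the free energy at that temperature decreases. This gives both the discrete entropy inequality and a uniform positive lower bound for the temperature.
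\item The phase is a Lipschitz function of the history of the logarithm of the temperature. Strong convergence therefore follows from Gronwall's lemma, without any estimate for the gradient of the phase.
\item The eddy current equation has its own energy identity, even for weak solutions. In the uniqueness proof it then suffices to compare the two temperatures \textit{at the same phase}, which needs only the positivity of the heat capacity.
\end{enumerate}

Several ingredients come from earlier work. The closest existence proof is that of Rocca and Rossi~\cite{RR}, who treat a different system by a time discretization with a discrete minimum principle, a discrete entropy inequality and a Helly-type selection. Entropy stable schemes based on concavity also appear in~\cite{BF}, and Rothe's method is applied to induction heating in~\cite{KWZ,LSV}. Compactness by monotonicity goes back to Alt and Luckhaus~\cite{AL}. The relative energy method is due to Dafermos~\cite{Da}. Our thermal functional is a version of that of Feireisl and Novotn\'y~\cite{FN2}, and it is one summand of the functional in~\cite{HL}. The truncation in Section~\ref{sec:ws} is a form of the splitting into essential and residual parts in~\cite{FN,FN2}. Compensating for nonconvexity by adding a distance between the phases is an idea used in~\cite{LRS}.

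The rest of this section contains the model, the theorems and two lemmas. Section~\ref{sec:ex} proves existence and Section~\ref{sec:ws} proves weak-strong uniqueness. References to~\cite{HL} are to its arXiv version, and none of its results is used.

\subsection{Model}

A bounded Lipschitz domain $D\subset\R^3$ contains the work piece $\Omega$, a Lipschitz domain, and the inductor $\Sigma$, an open set disjoint from $\Omega$. We put $G=\Omega\cup\Sigma$ and $Q=\Omega\times(0,T)$. The unknowns are the temperature $\theta$, the phase $z$ and the magnetic potential $\f A$. A free energy $\psi(\theta,z)$ determines the entropy $s=-\psi_\theta$ and the internal energy $e=\psi+\theta s$. The equations are
\begin{subequations}\label{sys}
\begin{align}
\theta\,\dt s-\di(\kappa(\theta,z)\nabla\theta)&=g:=\sigma|\dt\f A|^2+\tau(\theta)|\dt z|^2&&\text{in }\Omega,\\
\sigma\dt\f A+\curl(\mu^{-1}\curl\f A)&=\f J&&\text{in }D,\\
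\dt z&=f(\theta,z):=-\psi_z(\theta,z)/\tau(\theta)&&\text{in }\Omega,\label{phase}
\end{align}
\end{subequations}
with $\f n\cdot\kappa\nabla\theta=0$ on $\partial\Omega$ and $\f n\times\f A=0$ on $\partial D$. The source current $\f J$ vanishes outside $\Sigma$. In $\Omega$ we have $\sigma=\sigma(\theta)$ and $\mu=\mu(z)$. In $\Sigma$ both are positive constants. In the air $D\setminus G$ we have $\sigma=0$, and $\mu$ is a positive constant. We abbreviate
\[
\ell=\log\theta,\qquad \nu=1/\mu,\qquad M=\frac12\int_D\nu|\curl\f A|^2 .
\]

\subsection{Hypotheses and notation}

Let
\[
V=\{\f u\in L^2(D)^3:\ \curl\f u\in L^2(D)^3,\ \di\f u=0,\ \f n\times\f u=0\text{ on }\partial D\},
\]
with the scalar product $\int_D\curl\f u\cdot\curl\f v$. As in~\cite{HL}, $D$ is such that the norm of $V$ is equivalent to the $H^1$-norm. Let $V_0$ consist of the fields in $V$ that vanish on $G$, and let $P$ be the orthogonal projection onto $V_0^\perp$. Thus $P\f u=\f u$ on $G$, and an element of $V_0^\perp$ is determined by its restriction to $G$. The letters $c,C$ denote positive constants, which may change from line to line.

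\begin{assumption}\label{A1}
The free energy $\psi\in C^{1,1}_{\rm loc}((0,\infty)\times\R)$ satisfies, almost everywhere,
\[
|\psi_z|+|\psi_{zz}|+(1+\theta)|\psi_{\theta z}|\le C,\qquad c\le-\theta\psi_{\theta\theta}\le C .
\]
The functions $\kappa(\theta,z)$ and $\sigma(\theta)$ are continuous, and $\tau(\theta)$ and $\mu(z)$ are of class $C^1$. All four take values in $[c,C]$, and $|\mu'|+|\theta\tau'|\le C$.
\end{assumption}

\begin{assumption}\label{A2}
Assumption~\ref{A1} holds, and $\kappa$, $\sigma$, $\mu'$ and the second derivatives of $\psi$ are locally Lipschitz continuous.
\end{assumption}

\begin{remark}
Assumption~\ref{A1} is \cite[Assumption~2]{HL} without the product form of $\kappa$ and without the conditions at $\theta=0$. Continuity and boundedness of $\sigma$ are not listed there, but they are taken for granted in \cite[Sections~2.1 and~2.2]{HL}.

Assumption~\ref{A2} is weaker than \cite[Assumption~4]{HL}, which also requires $\psi_{zz}\ge c$, concavity of $\mu^2$, and decay of the derivatives of $\kappa,\sigma,\tau$. As $\psi_z$ is bounded, the first of these can hold only on a bounded range of $z$. This does not affect the comparison, since Section~\ref{sec:ws} uses our hypotheses only for $z$ in a compact interval containing the values of both phases. An admissible free energy that is not convex in $z$ is $\psi=\theta(1-\log\theta)+(1+\cos z)/(1+\theta)$.
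\end{remark}

\subsection{Weak entropy solutions and main results}

Throughout, $\f J\in L^2(\Sigma\times(0,T))^3$.

\begin{definition}\label{def:weak}
A triple $(\theta,z,\f A)$ with $\theta>0$ a.e.\ and
\begin{gather*}
\theta,\ell\in L^\infty(0,T;L^1(\Omega)),\qquad \ell\in L^2(0,T;H^1(\Omega)),\qquad z,\dt z\in L^\infty(Q),\\
\f A\in C_w([0,T];V)\cap H^1(0,T;L^2(G))
\end{gather*}
is a weak entropy solution with initial data $(\theta_0,z_0,\f A_0)$ if $z(0)=z_0$, $\f A(0)=\f A_0$, equation \eqref{phase} holds a.e.\ in $Q$, and the following hold for a.e.\ $t\in(0,T)$: the field equation
\begin{equation}\label{maxwell}
\int_G\sigma\dt\f A\cdot\f\varphi+\int_D\nu\curl\f A\cdot\curl\f\varphi=\int_\Sigma\f J\cdot\f\varphi\qquad\text{for all }\f\varphi\in V,
\end{equation}
the energy inequality
\begin{equation}\label{energy}
\Big(\io e+M\Big)\Big|_0^t+\int_0^t\!\!\int_\Sigma\sigma|\dt\f A|^2\le\int_0^t\!\!\int_\Sigma\f J\cdot\dt\f A+\frac12\iq\dt\nu\,|\curl\f A|^2,
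\end{equation}
and the entropy inequality
\begin{equation}\label{entropy}
\io s\vartheta\Big|_0^t\ge\iq\Big(s\,\dt\vartheta-\kappa\nabla\ell\cdot\nabla\vartheta+\vartheta\kappa|\nabla\ell|^2+\vartheta\frac g\theta\Big)
\end{equation}
for all nonnegative $\vartheta\in W^{1,1}(0,T;L^\infty(\Omega))\cap L^2(0,T;H^1(\Omega))$. Values at time $0$ are computed from the initial data.
\end{definition}

\begin{theorem}\label{thm:ex}
Suppose that Assumption~\ref{A1} holds. Let $\theta_0\in L^1(\Omega)$ with $\essinf\theta_0>0$, let $z_0\in L^\infty(\Omega)$ and let $\f A_0\in V$. Then there is a weak entropy solution with initial data $(\theta_0,z_0,P\f A_0)$ and with $\essinf_Q\theta>0$. If $z_0\in H^1(\Omega)$, then $z\in L^\infty(0,T;H^1(\Omega))$.
\end{theorem}

\begin{remark}\label{rem:data}
This is \cite[Theorem~7]{HL} with two necessary corrections. There, $z\in L^2(0,T;H^1(\Omega))$ is part of the definition of a solution, and both this property and $\f A(0)=\f A_0$ are asserted for all data. We show in Section~\ref{sec:data} that the first forces $z_0\in H^1(\Omega)$ and the second forces $\f A_0=P\f A_0$. Hence Theorem~\ref{thm:ex} gives a solution in the exact sense of~\cite{HL} whenever one can exist. For the other data it gives all the remaining assertions, with $\f A(0)=\f A_0$ in the conductors.
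\end{remark}

\begin{definition}
A weak entropy solution is regular if \eqref{entropy} is an equality and
\begin{gather*}
\ell\in W^{1,1}(0,T;C(\overline\Omega))\cap L^2(0,T;C^1(\overline\Omega)),\qquad \di(\kappa\nabla\ell)\in L^1(0,T;C(\overline\Omega)),\\
\f A\in W^{1,1}(0,T;C^1(\overline\Omega)).
\end{gather*}
\end{definition}

\begin{theorem}\label{thm:ws}
Under Assumption~\ref{A2}, a weak entropy solution and a regular solution with the same initial data coincide.
\end{theorem}

This contains \cite[Theorem~11]{HL}.

\subsection{Preliminaries}

The first lemma is the energy identity for the field. It does not require $\dt\f A$ to be an admissible test function in \eqref{maxwell}.

\begin{lemma}\label{lem:field}
Let $I$ be a bounded open interval. Suppose that $\f U\in L^\infty(I;V)\cap H^1(I;L^2(G))$, $\f H\in L^\infty(I;L^2(D))$, $\f N\in W^{1,1}(I;L^2(D))$, $\f F\in L^2(G\times I)$ and $m,\dt m\in L^\infty(D\times I)$ satisfy, for a.e.\ $t$,
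\[
\curl\f U=m\f H+\f N,\qquad \int_D\f H\cdot\curl\f\varphi=\int_G\f F\cdot\f\varphi\quad\text{for all }\f\varphi\in V.
\]
Then, in the sense of distributions on $I$,
\[
\frac{d}{dt}\,\frac12\int_Dm|\f H|^2=\int_G\f F\cdot\dt\f U-\int_D\Big(\frac12\dt m\,|\f H|^2+\dt\f N\cdot\f H\Big).
\]
\end{lemma}

\begin{proof}
We use the classical device of difference quotients. Let a prime denote evaluation at $t+h$. Testing the equations at $t$ and at $t+h$ with $\f U'-\f U$ and adding them gives
\[
\int_D\big(m'|\f H'|^2-m|\f H|^2\big)=\int_G(\f F'+\f F)\cdot(\f U'-\f U)-\int_D\big((m'-m)\f H\cdot\f H'+(\f N'-\f N)\cdot(\f H'+\f H)\big).
\]
Divide by $2h$ and let $h\to0$. Locally in $I$, the translates $\f F',\f H'$ converge in $L^2$, and $\f H'$ also converges weakly$^*$ in $L^\infty(L^2)$. The difference quotients of $\f U$ and $\f N$ converge strongly in $L^2$ and $L^1(L^2)$, respectively, and those of $m$ converge weakly$^*$ in $L^\infty$. So every term converges in the sense of distributions.
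\end{proof}

\begin{lemma}\label{lem:mat}
Let Assumption~\ref{A1} hold.
\begin{enumerate}
\item[(a)] The function $f$ is bounded, $f$ and $s$ are Lipschitz in $(\log\theta,z)$, and $e$ is Lipschitz in $(\theta,z)$. The functions $e-c\theta$ and $s-c\log\theta$ are nondecreasing in $\theta$.
\item[(b)] For $\theta,a>0$ and $z\in\R$,
\begin{equation}\label{R}
R(\theta,z\,|\,a):=e(\theta,z)-a\,s(\theta,z)-\psi(a,z)\ge c\Big(\theta-a-a\log\frac\theta a\Big)\ge0 .
\end{equation}
\item[(c)] For measurable $\theta_1,\theta_2:(0,T)\to(0,\infty)$, the initial value problems for $z_i'=f(\theta_i,z_i)$ are uniquely solvable, and for $t_0,t\in[0,T]$
\begin{equation}\label{ode}
|z_1-z_2|(t)\le C|z_1-z_2|(t_0)+C\Big|\int_{t_0}^t|\log\theta_1-\log\theta_2|\Big| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $e_\theta=\theta s_\theta=-\theta\psi_{\theta\theta}$, $s_z=-\psi_{\theta z}$, $e_z=\psi_z-\theta\psi_{\theta z}$, $f_z=-\psi_{zz}/\tau$ and $\theta f_\theta=-\theta\psi_{\theta z}/\tau+\theta\tau'\psi_z/\tau^2$. For (b), $R$ vanishes at $\theta=a$ and $R_\theta=(1-a/\theta)\,\theta s_\theta$. Part (c) follows from (a) by Picard iteration and Gronwall's lemma.
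\end{proof}

For a measurable $\theta:Q\to(0,\infty)$, we write $S(\theta)$ for the solution of \eqref{phase} with initial value $z_0$, taken pointwise in $x$. Both $S(\theta)$ and $\dt S(\theta)$ are bounded independently of $\theta$.

\section{Existence}\label{sec:ex}

To prove Theorem~\ref{thm:ex} we may replace $\f A_0$ by $P\f A_0$. Thus let $\f A_0\in V_0^\perp$.

\subsection{Existence of solutions to the discrete system}

Let $h=T/n$, $I_k=((k-1)h,kh]$ and $\delta v^k=(v^k-v^{k-1})/h$. A superscript $k$ on $e,s,\ell,\kappa,\sigma,\nu,M$ means evaluation at $(\theta^k,z^k,\f A^k)$, and $\f J^k$ is the mean of $\f J$ over $I_k$. For $r>0$ and $y\in\R$, let $Z(r,y)=u(h)$, where $u'=f(r,u)$ and $u(0)=y$. Then $Z$ is continuous, and
\begin{equation}\label{flow}
|Z(r,y)-y|\le Ch,\qquad \psi(r,y)-\psi(r,Z(r,y))=\int_0^h\tau(r)f(r,u)^2\ge0 .
\end{equation}
Put $a_0=\essinf\theta_0$, and start from $\theta^0=\min\{\theta_0,na_0\}$, $z^0=z_0$ and $\f A^0=\f A_0$. For $k=1,\dots,n$ we seek $\f A^k\in V$ and $\theta^k\in H^1(\Omega)$ such that, with
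\[
z^k=Z(\theta^k,z^{k-1}),\qquad q^k=\sigma^{k-1}|\delta\f A^k|^2,
\]
we have for all $\f\varphi\in V$ and $v\in H^1(\Omega)$
\begin{align}
\int_G\sigma^{k-1}\delta\f A^k\cdot\f\varphi+\int_D\nu^{k-1}\curl\f A^k\cdot\curl\f\varphi&=\int_\Sigma\f J^k\cdot\f\varphi,\label{dA}\\
\io\big(\delta e^k\,v+\kappa^{k-1}\nabla\theta^k\cdot\nabla v\big)&=\io q^kv .\label{dT}
\end{align}

\begin{proposition}\label{prop:step}
There is a constant $\Lambda$, independent of $h$, such that the scheme has a solution with $\theta^k\ge a_k:=(1+\Lambda h)^{-k}a_0$ for all $k$. In particular, $\theta^k\ge a_0\exp(-\Lambda T)$.
\end{proposition}

\begin{proof}
We argue by induction. The Lax--Milgram lemma gives $\f A^k$, and $q^k\in L^2(\Omega)$ because $V\subset L^4(D)^3$. Let $b=a_k$, and define
\[
\Gamma(x,r)=e\big(r,Z(r,z^{k-1}(x))\big)-e^{k-1}(x)-hq^k(x)\quad\text{for }r\ge b,
\]
and $\Gamma(x,r)=\Gamma(x,b)+r-b$ for $r<b$. This function is continuous in $r$. By Lemma~\ref{lem:mat}(a), there is $\gamma\in L^2(\Omega)$ with $|\Gamma|\le C|r|+\gamma$ and $r\Gamma\ge cr^2-\gamma|r|$. Therefore the functional
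\[
v\mapsto\io\Big(\frac h2\kappa^{k-1}|\nabla v|^2+\int_0^{v}\Gamma(x,r)\,dr\Big)
\]
is coercive, differentiable and, by Rellich's theorem, weakly sequentially lower semicontinuous on $H^1(\Omega)$. A minimizer $\theta^k$ satisfies
\begin{equation}\label{EL}
\io\big(\Gamma(x,\theta^k)v+h\kappa^{k-1}\nabla\theta^k\cdot\nabla v\big)=0\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
Write $y=z^{k-1}(x)$. Since $e=\psi+\theta s$ and $s$ is Lipschitz in $z$, \eqref{flow} gives a constant $C_1$, depending only on Assumption~\ref{A1}, with
\[
e(b,Z(b,y))\le e(b,y)+C_1bh\le e(a_{k-1},y)-c\Lambda bh+C_1bh .
\]
For $\Lambda=C_1/c$ the right-hand side is at most $e^{k-1}(x)$, so $\Gamma(x,b)\le0$. Choosing $v=(b-\theta^k)_+$ in \eqref{EL} now yields $\io v^2\le0$. Hence $\theta^k\ge b$, and \eqref{EL} is \eqref{dT}.
\end{proof}

\subsection{\textit{A priori} estimates}

For a sequence $(v^k)$, let $v_h=v^k$ and $v_h^-=v^{k-1}$ on $I_k$, and let $\hat v_h$ be the piecewise affine interpolant. Put $p^k=(\psi(\theta^k,z^{k-1})-\psi(\theta^k,z^k))/h\ge0$. Since $z^k=S(\theta_h)(kh)$, the phases are uniformly bounded, and \eqref{flow} gives
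\begin{equation}\label{zh}
|z_h-S(\theta_h)|+|p_h-\tau(\theta_h)f(\theta_h,z_h)^2|\le Ch,\qquad|\delta\nu^k|\le C .
\end{equation}
Testing \eqref{dA} with $\delta\f A^k$ and \eqref{dT} with $1$, we obtain
\begin{align}
\delta M^k+\int_G\sigma^{k-1}|\delta\f A^k|^2&\le\int_\Sigma\f J^k\cdot\delta\f A^k+\frac12\io\delta\nu^k|\curl\f A^k|^2,\label{dM}\\
\io\delta e^k&=\io q^k.\label{de}
\end{align}
The last term in \eqref{dM} is at most $CM^k$. For small $h$, Young's inequality and the discrete Gronwall lemma thus give
\begin{equation}\label{estA}
\max_k\|\f A^k\|_V+\|\dt\hat{\f A}_h\|_{L^2(G\times(0,T))}\le C .
\end{equation}
Now \eqref{de} bounds $\io e^k$, and hence $\io\theta^k$. The lower bound on $\theta^k$ implies $|\ell^k|^2+|s^k|^2\le C\theta^k$, so
\begin{equation}\label{estT}
\max_k\big(\|\theta^k\|_{L^1(\Omega)}+\|\ell^k\|_{L^2(\Omega)}+\|s^k\|_{L^2(\Omega)}\big)\le C .
\end{equation}
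The inequality $R(\theta^{k-1},z^{k-1}\,|\,\theta^k)\ge0$ says exactly that $\theta^k\delta s^k\ge\delta e^k+p^k$. For $0\le\vartheta\in H^1(\Omega)\cap L^\infty(\Omega)$, we may test \eqref{dT} with $\vartheta/\theta^k$, and find the discrete entropy inequality
\begin{equation}\label{ds}
\io\big(\delta s^k\,\vartheta+\kappa^{k-1}\nabla\ell^k\cdot\nabla\vartheta\big)\ge\io\vartheta\Big(\kappa^{k-1}|\nabla\ell^k|^2+\frac{q^k+p^k}{\theta^k}\Big).
\end{equation}
Taking $\vartheta=1$, summing and using \eqref{estT} gives
\begin{equation}\label{estL}
\|\ell_h\|_{L^2(0,T;H^1(\Omega))}\le C .
\end{equation}

\subsection{Convergence of the discrete system}

All limits are taken as $h\to0$ along subsequences, which we do not relabel.

\paragraph{Temperature and phase.}
Fix $0\le\vartheta\in C^1(\overline\Omega)$. The step functions $t\mapsto\io s_h(t)\vartheta$ are uniformly bounded. By \eqref{ds} and \eqref{estL}, so are the sums of their downward jumps, and hence their total variations. By Helly's theorem, a subsequence converges at every $t$. We apply this to countably many $\vartheta$ with dense span in $L^2(\Omega)$. In view of \eqref{estT}, $s_h(t)$ then converges weakly in $L^2(\Omega)$, hence strongly in $H^1(\Omega)^*$, for every $t$. By dominated convergence, $s_h$ is a Cauchy sequence in $L^2(0,T;H^1(\Omega)^*)$.

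For two step sizes $h,h'$ let $w=\ell_h-\ell_{h'}$. Lemma~\ref{lem:mat}(a),(c) and \eqref{zh} give, pointwise in $Q$,
\[
cw^2\le(s_h-s_{h'})w+C|w||z_h-z_{h'}|,\qquad |z_h-z_{h'}|\le C(h+h')+C\int_0^t|w| .
\]
Consequently,
\[
\|w(t)\|_{L^2}^2\le C\eta(t)+C\int_0^t\|w\|_{L^2}^2,\qquad \eta=\|s_h-s_{h'}\|_{(H^1)^*}\|w\|_{H^1}+(h+h')^2 .
\]
Gronwall's lemma yields $\|w\|_{L^2(Q)}^2\le C\int_0^T\eta$, which tends to zero by \eqref{estL}. So $\ell_h$ converges in $L^2(Q)$, and weakly in $L^2(0,T;H^1(\Omega))$, to some $\ell$. Define
\[
\theta=\exp\ell,\qquad z=S(\theta).
\]
Then \eqref{phase} holds, and $z_h\to z$ in $L^2(Q)$ by \eqref{ode} and \eqref{zh}. By continuity of translations and \eqref{estT}, $\ell_h^-$ and $z_h^-$ have the same limits. Hence $s_h,s_h^-,\hat s_h\to s(\theta,z)$ in $L^2(Q)$. We may assume that these strong convergences also hold a.e.\ in $Q$, and in $L^2(\Omega)$ for a.e.\ $t$. The lower bound on $\theta_h$ and, by Fatou's lemma, the bounds \eqref{estT} pass to the limit.

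In particular, the coefficients $\kappa_h^-,\sigma_h^-,\nu_h^-,\nu_h$, as well as $1/\theta_h$ and $p_h$, converge a.e.\ and boundedly, the last one to $\tau(\theta)|\dt z|^2$. Multiplication by such sequences preserves weak convergence in $L^2$. Moreover, $\dt\hat\nu_h\to\dt\nu$ weakly$^*$ in $L^\infty(Q)$ by \eqref{zh}.

\paragraph{The field.}
For $\f\varphi\in V_0$, $\curl\f\varphi$ vanishes on $G$, and $\nu$ is constant elsewhere. So \eqref{dA} shows that $\f A^k\in V_0^\perp$. By \eqref{estA} and the Arzel\`a--Ascoli theorem, $\hat{\f A}_h$ converges in $C([0,T];L^2(G))$, and $\|\f A_h-\hat{\f A}_h\|_{L^2(G)}\le C\sqrt h$. A bounded sequence in $V_0^\perp$ that converges in $L^2(G)$ converges weakly in $V$, because it has only one weak cluster point. Hence $\f A_h(t)\rightharpoonup\f A(t)$ in $V$ for every $t>0$, where $\f A\in C_w([0,T];V)$ and $\f A(0)=\f A_0$. Also, $\dt\hat{\f A}_h\rightharpoonup\dt\f A$ in $L^2(G\times(0,T))$. Passing to the limit in \eqref{dA}, with test functions in $L^2(0,T;V)$, gives \eqref{maxwell}. The test function $\f A_h-\f A$ gives strong convergence:
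\[
c\|\f A_h-\f A\|_{L^2(0,T;V)}^2\le\int_0^T\!\!\int_G(\f J_h-\sigma_h^-\dt\hat{\f A}_h)\cdot(\f A_h-\f A)-\int_0^T\!\!\int_D\nu_h^-\curl\f A\cdot\curl(\f A_h-\f A)\to0 .
\]

\paragraph{The energy inequality.}
Add \eqref{dM} and \eqref{de}, so that the Joule heat in $\Omega$ cancels. Multiply by $h$ and sum up to the index $k$ with $t\in I_k$. The initial terms converge. The right-hand side converges to that of \eqref{energy}, since $\f J_h\to\f J$ in $L^2$ and $|\curl\f A_h|^2\to|\curl\f A|^2$ in $L^1$. For a.e.\ $t$ we have $M_h(t)\to M(t)$, and Fatou's lemma applies to $e_h(t)\ge-C$. The dissipation in $\Sigma$ is weakly lower semicontinuous. This proves \eqref{energy}.

\paragraph{The entropy inequality.}
Let $\vartheta$ be as in Definition~\ref{def:weak}. Insert $\vartheta(t)$ into \eqref{ds} for $t\in I_k$, and integrate by parts in time:
\[
\io\hat s_h\vartheta\Big|_0^t\ge\iq\Big(\hat s_h\dt\vartheta-\kappa_h^-\nabla\ell_h\cdot\nabla\vartheta+\vartheta\frac{p_h}{\theta_h}\Big)+\iq\vartheta\Big(\kappa_h^-|\nabla\ell_h|^2+\frac{\sigma_h^-}{\theta_h}|\dt\hat{\f A}_h|^2\Big).
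\]
The left-hand side converges for a.e.\ $t$. The first integral on the right converges as well; for $\hat s_h\dt\vartheta$ we use \eqref{estT} and dominated convergence in time. The last integral is the sum of the squared $L^2$-norms of the weakly convergent sequences $(\vartheta\kappa_h^-)^{1/2}\nabla\ell_h$ and $(\vartheta\sigma_h^-/\theta_h)^{1/2}\dt\hat{\f A}_h$. Lower semicontinuity gives \eqref{entropy}.

\subsection{Additional regularity and conditions on the initial data}\label{sec:data}

Consider any weak entropy solution, and suppose that $z(t_0)\in H^1(\Omega)$ for some $t_0\in[0,T]$. Apply \eqref{ode} to the phases at the points $x$ and $x+\xi$. For $\Omega'\Subset\Omega$, $|\xi|<\operatorname{dist}(\Omega',\partial\Omega)$ and all $t\in[0,T]$, this gives
\[
\|z(\cdot+\xi,t)-z(\cdot,t)\|_{L^2(\Omega')}\le C|\xi|\big(\|\nabla z(t_0)\|_{L^2(\Omega)}+\|\nabla\ell\|_{L^2(Q)}\big).
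\]
So $z(t)$ is bounded in $H^1(\Omega)$ on $[0,T]$. The choice $t_0=0$ completes the proof of Theorem~\ref{thm:ex}.\hfill$\square$

\medskip
The same estimate shows that $z\in L^2(0,T;H^1(\Omega))$ forces $z_0\in H^1(\Omega)$. Likewise, \eqref{maxwell} with $\f\varphi\in V_0$ gives $\f A(t)\in V_0^\perp$ for a.e.\ $t$, and hence for $t=0$ by weak continuity. This justifies Remark~\ref{rem:data}.

\section{Weak-strong uniqueness}\label{sec:ws}

Let Assumption~\ref{A2} hold. Let $(\theta,z,\f A)$ be a weak entropy solution and $(\tet,\tz,\tA)$ a regular solution with the same initial data. A tilde marks evaluation at the latter. The functions $\tet$, $1/\tet$, $z$, $\tz$ and $\curl\tA$ are bounded in $Q$, and constants may now depend on their bounds.

\subsection{Relative energy and associated estimates}

We put
\[
\lambda=\log(\theta/\tet),\qquad\zeta=z-\tz,\qquad\f U=\f A-\tA,\qquad\f H=\nu\curl\f A-\tilde\nu\curl\tA,
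\]
and, with $R$ from \eqref{R} and with norms taken in $L^\infty(\Omega)$,
\[
\mathcal E=\io\big(R(\theta,z\,|\,\tet)+\zeta^2\big),\qquad
\mathcal K=1+\|\dt\tet\|+\|\nabla\tilde\ell\|^2+\|\tilde g\|+\|\curl\dt\tA\| .
\]
Note that $0\le\mathcal E\in L^\infty(0,T)$, and that $|\dt\tA|^2\le C\tilde g\le C\mathcal K$ in $Q$.

\begin{proposition}\label{prop:rel}
We have $\mathcal K\in L^1(0,T)$ and, for a.e.\ $t$,
\[
\mathcal E(t)+\|\f H(t)\|_{L^2(D)}^2\le C\int_0^t\mathcal K\mathcal E .
\]
\end{proposition}

Theorem~\ref{thm:ws} follows at once. Gronwall's lemma gives $\mathcal E=0$ and $\f H=0$. Hence $\theta=\tet$ by \eqref{R} and $z=\tz$. Then $\curl\f U=0$, that is, $\f A=\tA$.

The proof of the proposition needs two lemmas.

\begin{lemma}\label{lem:reg}
We have $\tet(0)=\theta_0$ and $\mathcal K\in L^1(0,T)$. For a.e.\ $t$ and all $v\in H^1(\Omega)$,
\begin{equation}\label{strong}
\io\big(\tet\,\dt\tilde s\,v+\tet\tilde\kappa\nabla\tilde\ell\cdot\nabla v-\tilde gv\big)=0 .
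\end{equation}
\end{lemma}

\begin{proof}
By linearity, the entropy equality holds for every time independent $\vartheta\in C^1(\overline\Omega)$. Letting $t\to0$ gives $s(\tet(0),z_0)=s(\theta_0,z_0)$, so $\tet(0)=\theta_0$. Differentiating in $t$ and using separability gives, for a.e.\ $t$ and all such $\vartheta$,
\[
\io\big(\dt\tilde s\,\vartheta+\tilde\kappa\nabla\tilde\ell\cdot\nabla\vartheta\big)=\io\vartheta\big(\tilde\kappa|\nabla\tilde\ell|^2+\tilde g/\tet\big).
\]
Thus $\tilde g/\tet=\dt\tilde s-\di(\tilde\kappa\nabla\tilde\ell)-\tilde\kappa|\nabla\tilde\ell|^2$. The $L^\infty(\Omega)$-norm of the right-hand side is integrable in time, so $\mathcal K\in L^1(0,T)$. The identity now extends to $\vartheta\in H^1(\Omega)$ by density, and $\vartheta=\tet v$ gives \eqref{strong}.
\end{proof}

Since $\theta$ need not be bounded from above or away from zero, we measure differences by
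\[
\lambda_*=\max\{-1,\min\{\lambda,1\}\},\qquad d=\min\{1,|\lambda|+|\zeta|\},\qquad\rho=\min\{\lambda^2,|\lambda|\}+\zeta^2 .
\]

\begin{lemma}\label{lem:pt}
We have $\io\rho\le C\mathcal E$ and
\begin{equation}\label{rho}
d^2+|\lambda|d+|\lambda-\lambda_*|\le C\rho .
\end{equation}
If $\chi$ is bounded and locally Lipschitz on $(0,\infty)\times\R$, then
\begin{equation}\label{lip}
|\chi(r,z)-\chi(\tet,\tz)|\le Cd\qquad\text{for all $r$ in the closed interval between $\tet$ and $\theta$.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{R}, $R(\theta,z\,|\,\tet)\ge c\tet(\exp\lambda-1-\lambda)\ge c\min\{\lambda^2,|\lambda|\}$, which is the first claim. Where $|\lambda|\le1$, \eqref{rho} is clear, and \eqref{lip} holds because all arguments of $\chi$ lie in a fixed compact set. Where $|\lambda|>1$, we have $d=1$. There each term on the left of \eqref{rho} is at most $|\lambda|\le\rho$, and \eqref{lip} holds because $\chi$ is bounded.
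\end{proof}

By Assumption~\ref{A2}, \eqref{lip} applies to $\kappa$, $\sigma$, $\mu$, $f$, $\tau f^2$, $\mu'f/\mu$, $\theta\psi_{\theta\theta}$ and $\theta\psi_{\theta z}$. In particular, $|\dt\zeta|\le Cd$.

\subsection{Relative energy inequality}

We first remove the field from \eqref{energy}. Apply Lemma~\ref{lem:field} to the potential $\f A$ and the field $\nu\curl\f A$, with $m=\mu$, $\f N=0$ and $\f F=\f J-\sigma\dt\f A$. It shows that $M$ agrees a.e.\ with an absolutely continuous function $\overline M$, and that
\[
\overline M\Big|_0^t+\int_0^t\!\!\int_G\sigma|\dt\f A|^2=\int_0^t\!\!\int_\Sigma\f J\cdot\dt\f A+\frac12\iq\dt\nu\,|\curl\f A|^2 .
\]
As $t\to0$, we have $\f A(t)\rightharpoonup\f A_0$ in $V$ and $z(t)\to z_0$ uniformly. Hence $M(0)\le\overline M(0)$. Subtracting the identity from \eqref{energy} therefore leaves
\begin{equation}\label{heat}
\io e\Big|_0^t\le\iq\sigma|\dt\f A|^2=\iq\big(g+\psi_z(\theta,z)\dt z\big).
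\end{equation}
From \eqref{heat} subtract \eqref{entropy} with $\vartheta=\tet$, and also the chain rule
\[
\io\psi(\tet,z)\Big|_0^t=\iq\big(\psi_\theta(\tet,z)\dt\tet+\psi_z(\tet,z)\dt z\big).
\]
The initial terms cancel because $\tet(0)=\theta_0$, and we get
\begin{multline*}
\io R(\theta,z\,|\,\tet)(t)\le\iq\Big(-\tet\kappa\nabla\ell\cdot\nabla\lambda+g\,(1-\tet/\theta)\\
+\big[\psi_\theta(\theta,z)-\psi_\theta(\tet,z)\big]\dt\tet+\big[\psi_z(\theta,z)-\psi_z(\tet,z)\big]\dt z\Big).
\end{multline*}
To the right-hand side we add the time integral of \eqref{strong} with $v=\lambda$, noting that $\dt\tilde s=-\tilde\psi_{\theta\theta}\dt\tet-\tilde\psi_{\theta z}\dt\tz$. Its terms are integrable since $\lambda\in L^\infty(0,T;L^1(\Omega))\cap L^2(0,T;H^1(\Omega))$. Adding also $\io\zeta(t)^2=\iq2\zeta\dt\zeta$, we arrive at
\begin{equation}\label{rel}
\mathcal E(t)\le\iq(X_1+X_2+X_3),
\end{equation}
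where
\begin{align*}
X_1&=-\tet\,(\kappa\nabla\ell-\tilde\kappa\nabla\tilde\ell)\cdot\nabla\lambda,\qquad X_2=g\,(1-\tet/\theta)-\tilde g\lambda,\\
X_3&=\omega[\psi_\theta]\,\dt\tet+\omega[\psi_z]\,\dt z+(\tet\tilde\psi_{\theta z}\lambda+2\zeta)\,\dt\zeta,
\end{align*}
and $\omega[\chi]=\chi(\theta,z)-\chi(\tet,z)-\tet\chi_\theta(\tet,\tz)\lambda$.

\subsection{Dissipative terms}

For the heat conduction, Young's inequality and Lemma~\ref{lem:pt} give
\begin{equation}\label{X1}
X_1=-\tet\kappa|\nabla\lambda|^2-\tet(\kappa-\tilde\kappa)\nabla\tilde\ell\cdot\nabla\lambda\le C|\kappa-\tilde\kappa|^2|\nabla\tilde\ell|^2\le C\mathcal K\rho .
\end{equation}
For the heat source we write
\[
g-\tilde g=\sigma|\dt\f U|^2+2\sigma\dt\f U\cdot\dt\tA+(\sigma-\tilde\sigma)|\dt\tA|^2+\big(\tau f^2-\tilde\tau\tilde f^2\big),
\]
so that $|g-\tilde g|\le C(|\dt\f U|^2+\sqrt{\mathcal K}\,|\dt\f U|+\mathcal Kd)$. We have $g\ge0$, $1-\tet/\theta\le\min\{\lambda,1\}\le\lambda_*$ and $|\lambda_*|\le d\le1$. With \eqref{rho}, it follows that
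\begin{equation}\label{X2}
X_2\le(g-\tilde g)\lambda_*+\tilde g\,|\lambda-\lambda_*|\le C|\dt\f U|^2+C\mathcal K\rho .
\end{equation}

To estimate $\dt\f U$, we apply Lemma~\ref{lem:field} to $\f U$ and $\f H$, with
\[
m=\mu,\qquad\f N=(\mu/\tilde\mu-1)\curl\tA,\qquad\f F=-\sigma\dt\f U-(\sigma-\tilde\sigma)\dt\tA .
\]
Here $\f N$, $\dt\mu$ and $\sigma-\tilde\sigma$ vanish outside $\Omega$. Since $\f U(0)=0$ and $\f N(0)=0$, the hypotheses remain true on $(-1,T)$ if we extend $m$ by its initial value and the other functions by zero. So no initial term appears, and for a.e.\ $t$
\[
\frac12\int_D\mu|\f H|^2(t)+\int_0^t\!\!\int_G\sigma|\dt\f U|^2=-\iq\Big((\sigma-\tilde\sigma)\dt\tA\cdot\dt\f U+\frac12\dt\mu\,|\f H|^2+\dt\f N\cdot\f H\Big).
\]
By \eqref{lip}, $|(\sigma-\tilde\sigma)\dt\tA|^2\le C\mathcal Kd^2$. As $\dt\log\mu=\mu'f/\mu$, \eqref{lip} also bounds $\mu/\tilde\mu-1$ and its time derivative by $Cd$. Hence $|\dt\f N|\le C\mathcal Kd$. Young's inequality, Lemma~\ref{lem:pt} and Gronwall's lemma now give
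\begin{equation}\label{U}
\|\f H(t)\|_{L^2(D)}^2+\int_0^t\!\!\int_G|\dt\f U|^2\le C\int_0^t\mathcal K\mathcal E .
\end{equation}

\subsection{Remaining terms}

For $\chi\in\{\psi_\theta,\psi_z\}$, the estimate \eqref{lip} for the function $\theta\chi_\theta$ yields
\[
|\omega[\chi]|=\Big|\int_0^\lambda\Big((\theta\chi_\theta)(\tet\exp\xi,z)-(\theta\chi_\theta)(\tet,\tz)\Big)\,d\xi\Big|\le C|\lambda|d .
\]
Since $|\dt z|\le C$ and $|\dt\zeta|\le Cd$, \eqref{rho} gives $|X_3|\le C\mathcal K\rho$. Inserting this bound, \eqref{X1} and \eqref{X2} into \eqref{rel}, we find
\[
\mathcal E(t)\le C\iq|\dt\f U|^2+C\int_0^t\mathcal K\mathcal E .
\]
Together with \eqref{U}, this proves Proposition~\ref{prop:rel}, and with it Theorem~\ref{thm:ws}.\hfill$\square$

\end{document}
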